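# A short proof of Nilsson's classification of $U(\mathfrak h)$-free modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nilsson proved that every $\mathfrak{sp}(2n)$-module, $n\ge2$, which is free of rank one over $U(\mathfrak h)$ is a twist of one explicit module. We give a one-page proof, based on the fact that a periodic rational function is constant and on the parity of a degree. We also give a short trace argument for his companion theorem, that $U(\mathfrak h)$-free modules of finite rank exist only in types $A$ and $C$. Neither proof uses weight modules or any earlier classification of modules.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra with Cartan subalgebra $\mathfrak h$. Let $R=U(\mathfrak h)$, a polynomial ring, and let $K$ be its field of fractions. If $M$ is a $\mathfrak g$-module with action $\rho$ and $\varphi\in\operatorname{Aut}\mathfrak g$, the *twist* $M^\varphi$ is the same space with action $\rho\circ\varphi$.

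### The theorems

In terms of matrix units, $\mathfrak{sp}(2n)$ is spanned by
$$
E_{ij}=e_{i,n+j}+e_{j,n+i},\qquad F_{ij}=-e_{n+i,j}-e_{n+j,i},\qquad A_{ij}=e_{i,j}-e_{n+j,n+i},
$$
where $1\le i,j\le n$. The elements $h_i=A_{ii}$ form a basis of $\mathfrak h$, with dual basis $\epsilon_i$. The elements $E_{ij}$ and $F_{ij}$ are root vectors for $\epsilon_i+\epsilon_j$ and $-\epsilon_i-\epsilon_j$. They generate $\mathfrak{sp}(2n)$, since
$$
[E_{ii},F_{ii}]=-4h_i,\qquad [E_{ii},F_{ij}]=-2A_{ij}\quad(i\ne j).
$$

Let $\sigma_i$ be the automorphism of $R=\mathbb C[h_1,\dots,h_n]$ given by $h_k\mapsto h_k-\delta_{ik}$. Consider the operators
$$
a_i=\sigma_i^{-1},\qquad b_i=(h_i-\tfrac12)\sigma_i .
$$
Nilsson's module $M_0$ is $R$ with the action
$$
\rho_0(E_{ij})=b_ib_j,\qquad \rho_0(F_{ij})=a_ia_j,\qquad \rho_0(A_{ij})=b_ia_j+\tfrac12\delta_{ij}.
$$
In particular, $\rho_0(h_i)$ is multiplication by $h_i$, and $\rho_0(E_{ii})=(h_i-\frac12)(h_i-\frac32)\sigma_i^2$.

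We use two kinds of automorphisms of $\mathfrak{sp}(2n)$.

- For $t\in(\mathbb C^\times)^n$, let $\operatorname{Ad}t$ be conjugation by $\operatorname{diag}(t_1,\dots,t_n,t_1^{-1},\dots,t_n^{-1})$.
- For $S\subseteq\{1,\dots,n\}$, let $\tau_S$ be conjugation by the symplectic matrix that sends $v_i\mapsto v_{n+i}$ and $v_{n+i}\mapsto-v_i$ for $i\in S$, and fixes the other standard basis vectors $v_k$. For $i\in S$, it negates $h_i$ and exchanges $E_{ii}$ with $F_{ii}$. For $i\notin S$, it fixes these three elements.

**Theorem A.** *Let $\mathfrak g=\mathfrak{sp}(2n)$ with $n\ge2$.*

1. *$M_0$ is a simple $\mathfrak g$-module, free of rank one over $U(\mathfrak h)$.*
2. *Every $\mathfrak g$-module that is free of rank one over $U(\mathfrak h)$ is isomorphic to $M_0^\varphi$ with $\varphi=\operatorname{Ad}t\circ\tau_S$ for some $t$ and $S$.*
3. *The module determines $S$, and it determines $t$ up to an overall sign.*

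**Theorem B.** *Suppose that $\mathfrak g$ has a module $M$ with $0<\dim_K(K\otimes_RM)<\infty$. Then $\mathfrak g$ is of type $A$ or $C$. In particular, nonzero $U(\mathfrak h)$-free modules of finite rank exist only in these types.*

As usual, $B_2=C_2$ and $D_3=A_3$. The algebra $\mathfrak{sp}(2)=\mathfrak{sl}(2)$ belongs to type $A$, where the rank-one modules were classified in [N1].

### Previous proofs

Theorem A(2) is the main theorem of Nilsson [N2, Theorem 22]. Theorem A(1) and the free case of Theorem B are also in that paper. Following a suggestion of Mathieu, Nilsson turns a $U(\mathfrak h)$-free module into a coherent family of weight modules. He then uses Mathieu's classification of semisimple irreducible coherent families [Ma] and analyses the submodules of the family. For weight modules, the restriction to types $A$ and $C$ goes back to Fernando [F].

Cai, Tan and Zhao [CTZ] recovered the rank-one results without coherent families, as part of a classification for all Kac–Moody algebras. They work with Chevalley generators and use the type $A$ classification of [N1]. They first settle rank two by several pages of case analysis and comparison of coefficients, and then pass to higher rank.

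Mendonça [Me] developed Nilsson's method further and extended the nonexistence theorem to modules that are finitely generated and torsion free over $U(\mathfrak h)$.

### What is new

The contribution of this paper is the two proofs.

For Theorem A, we use the commuting long root vectors in place of Chevalley generators. They force three explicit operators to be scalars, and the three resulting identities determine the module. All $n\ge2$ are treated at once. There is no reduction to rank two, and the only equation to be solved for a coefficient is $2u+1=2$.

For Theorem B, we take the trace of one operator. This treats all finite ranks at once, and needs neither freeness nor finite generation over $U(\mathfrak h)$.

The shift description of root vectors, the twists $\tau_S$ and the simplicity argument come from [N2], and are reproved here. The formulas for $\rho_0$ are the classical oscillator realization of $\mathfrak{sp}(2n)$; see [LZZL] for the relation between Nilsson's module and the Weyl algebra. The use of Heisenberg subalgebras to rule out small realizations of $\mathfrak g$ goes back to Joseph [J]. We assume only textbook facts about root systems and $\mathfrak{sl}(2)$.

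## 2. Root vectors are shift operators

For $\alpha\in\mathfrak h^*$, let $\sigma_\alpha$ be the automorphism of $R$, and of $K$, given by $h\mapsto h-\alpha(h)$ for $h\in\mathfrak h$. In type $C$ we have $\sigma_i=\sigma_{\epsilon_i}$.

Let $X\in\mathfrak g_\alpha$, where $\alpha$ is a root or zero. Then $Xh=(h-\alpha(h))X$ in $U(\mathfrak g)$, and hence
$$
Xr=\sigma_\alpha(r)X\qquad(r\in R).
$$
So for any $\mathfrak g$-module $M$, the formula
$$
X(r\otimes m)=\sigma_\alpha(r)\otimes Xm\qquad(r\in K,\ m\in M)
$$
gives a well-defined $\sigma_\alpha$-semilinear operator on $K\otimes_RM$. For $Y\in\mathfrak g_\beta$, the commutator of the operators $X$ and $Y$ sends $r\otimes m$ to $\sigma_{\alpha+\beta}(r)\otimes[X,Y]m$. Thus $K\otimes_RM$ is a $\mathfrak g$-module.

If $M=R$ as an $R$-module, then $K\otimes_RM=K$, and $X$ acts as $p\,\sigma_\alpha$ with $p=X\cdot1\in R$. The action is faithful, because $\mathfrak g$ is simple and $\mathfrak h$ acts nontrivially. So $p\ne0$ when $X\ne0$, and every root vector is invertible on $K$.

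## 3. Proof of Theorem A

### Part 1: existence and simplicity

We have $a_ib_i=h_i+\frac12$ and $b_ia_i=h_i-\frac12$, and operators with different indices commute. Hence
$$
[a_i,b_j]=\delta_{ij},\qquad[a_i,a_j]=[b_i,b_j]=0.
$$
Let $W$ be the space with ordered basis $b_1,\dots,b_n,-a_1,\dots,-a_n$. The image $\mathfrak s$ of the linear map $\rho_0$ is the span of the operators $ww'+w'w$ with $w,w'\in W$. The relations above give
$$
\begin{aligned}
[b_ib_j,-a_k]&=\delta_{jk}b_i+\delta_{ik}b_j, & [a_ia_j,b_k]&=\delta_{jk}a_i+\delta_{ik}a_j,\\
[b_ia_j,b_k]&=\delta_{jk}b_i, & [b_ia_j,a_k]&=-\delta_{ik}a_j .
\end{aligned}
$$
Thus, for $X\in\mathfrak g$, the map $\operatorname{ad}\rho_0(X)$ preserves $W$ and has matrix $X$. By the Leibniz rule, $\mathfrak s$ is a Lie algebra. The Lie homomorphism $\operatorname{ad}:\mathfrak s\to\mathfrak g$ is inverse to $\rho_0$, so $\rho_0$ is a representation.

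In a nonzero submodule of $M_0$, choose a nonzero polynomial of least total degree. Each operator $\rho_0(F_{ii})-1=\sigma_i^{-2}-1$ lowers degrees, so it kills this polynomial. The polynomial is therefore constant, and it generates $M_0$.

### Part 2: the classification

Let $M=R$ be a rank-one free module with action $\rho$. We identify elements of $\mathfrak g$ with the corresponding operators on $K$. By Section 2,
$$
E_{ij}=p_{ij}\,\sigma_i\sigma_j,\qquad F_{ij}=q_{ij}\,\sigma_i^{-1}\sigma_j^{-1},
$$
where $p_{ij}=E_{ij}\cdot1$ and $q_{ij}=F_{ij}\cdot1$ are nonzero polynomials. We write $\doteq$ for equality up to a nonzero complex factor.

**Step 1: three operators are scalars.** Suppose that multiplication by $r\in K$ commutes with all the $E_{kk}$, or with all the $F_{kk}$. Then $\sigma_k^2(r)=r$ for every $k$. A rational function that is periodic in every variable is constant, so $r\in\mathbb C$.

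We apply this, for $i\ne j$, to
$$
E_{ii}F_{ii}-h_i(h_i-2),\qquad E_{ij}^2\,(E_{ii}E_{jj})^{-1},\qquad F_{ij}^2\,(F_{ii}F_{jj})^{-1}.
$$
In each operator the shifts cancel, so each is multiplication by an element of $K$.

The first is the Casimir operator of the copy of $\mathfrak{sl}(2)$ spanned by $E_{ii},h_i,F_{ii}$. It commutes with $E_{ii}$, because
$$
[E_{ii}F_{ii},E_{ii}]=4E_{ii}h_i=[h_i(h_i-2),E_{ii}].
$$
It commutes with $E_{kk}$ for $k\ne i$, because this whole copy of $\mathfrak{sl}(2)$ does. So it is a constant $c_i$, that is,
$$
p_{ii}\cdot\sigma_i^2(q_{ii})=h_i^2-2h_i+c_i.\tag{1}
$$
In particular, $p_{ii}$ and $q_{ii}$ are polynomials in $h_i$ alone, and their degrees add up to $2$.

The $E$'s all commute with one another, and so do the $F$'s. Hence the second and third operators are nonzero constants. Since $\sigma_i$ fixes $p_{jj}$ and $q_{jj}$, this says
$$
p_{ij}\cdot\sigma_i\sigma_j(p_{ij})\doteq p_{ii}\,p_{jj},\tag{2}
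$$
$$
q_{ij}\cdot\sigma_i^{-1}\sigma_j^{-1}(q_{ij})\doteq q_{ii}\,q_{jj}.\tag{3}
$$

**Step 2: parity.** Given $i$, choose $j\ne i$, which is possible because $n\ge2$. Comparing degrees in $h_i$ in (2) gives
$$
\deg p_{ii}=2\deg_{h_i}p_{ij}.\tag{4}
$$
So $\deg p_{ii}$ is $0$ or $2$. In other words, the generator $1$ is an eigenvector of $E_{ii}$ or of $F_{ii}$.

Let $S$ be the set of $i$ for which $1$ is an eigenvector of $E_{ii}$. The twist of $M$ by $\tau_S^{-1}$ is free on the same generator, and that generator is now an eigenvector of every $F_{ii}$. Replace $M$ by this twist, to which (1)–(4) apply as well. Then every $q_{ii}$ is constant, and we must show that $\rho=\rho_0\circ\operatorname{Ad}t$ for some $t$.

**Step 3: reading off the action.** By (3), every $q_{ij}$ is constant. By (1), $p_{ii}\doteq h_i^2-2h_i+c_i$.

Let $i\ne j$. By (2) and (4), the polynomial $p_{ij}$ divides $p_{ii}p_{jj}$ and has degree one in each of $h_i$ and $h_j$. By unique factorization,
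$$
p_{ij}\doteq(h_i-u)(h_j-v)\qquad\text{for some }u,v\in\mathbb C.
$$
Now (2) shows that the roots of $p_{ii}$ are $u$ and $u+1$. Their sum is $2$, so $u=\frac12$. Likewise $v=\frac12$. Therefore
$$
\rho(E_{ij})\doteq b_ib_j=\rho_0(E_{ij}),\qquad \rho(F_{ij})\doteq a_ia_j=\rho_0(F_{ij})
$$
for all $i,j$, including $i=j$.

The $E_{ij}$ and $F_{ij}$ generate $\mathfrak g$, so $\rho(\mathfrak g)=\rho_0(\mathfrak g)$ inside $\operatorname{End}_{\mathbb C}R$. Both representations are faithful. Hence $\psi=\rho_0^{-1}\circ\rho$ is an automorphism of $\mathfrak g$, and $\rho=\rho_0\circ\psi$.

Finally, $\psi$ fixes $\mathfrak h$ pointwise, so it is determined by the nonzero scalars by which it multiplies the simple root vectors. For $\operatorname{Ad}t$ these scalars are $t_1/t_2,\dots,t_{n-1}/t_n,t_n^2$, and they can be prescribed freely. So $\psi=\operatorname{Ad}t$ for some $t$.

### Part 3: uniqueness of the parameters

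A free generator of a rank-one $R$-module is unique up to a scalar. In $M_0^\varphi$ with $\varphi=\operatorname{Ad}t\circ\tau_S$, the generator is an eigenvector of $E_{ii}$ exactly when $i\in S$. This determines $S$. The generator is also an eigenvector of $\tau_S^{-1}(F_{ij})$, with eigenvalue $(t_it_j)^{-1}$. These numbers determine $t$ up to sign. ∎

## 4. Proof of Theorem B

Let $V=K\otimes_RM$, with the action of Section 2. Put $d=\dim_KV$, so that $0<d<\infty$.

**Lemma 1.** *Every root vector acts bijectively on $V$.*

*Proof.* Complete the root vector $e$ to an $\mathfrak{sl}(2)$-triple $(e,h,f)$ with $h\in\mathfrak h$. Since $e$ is semilinear, each $\ker e^k$ is a $K$-subspace of $V$. The standard identity $[e,f^k]=kf^{k-1}(h-k+1)$ gives, by induction on $k$,
$$
e^kf^kv=k!\,h(h-1)\cdots(h-k+1)\,v\qquad\text{for all }v\in\ker e.
$$
If $v\ne0$, the right side is a nonzero $K$-multiple of $v$. Then $f^kv\in\ker e^{k+1}\setminus\ker e^k$ for every $k$, which contradicts $d<\infty$. So $e$ is injective. Being semilinear for an automorphism of $K$, it takes a basis to a basis, and so it is bijective. ∎

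**Lemma 2.** *Let $\beta$, $\gamma$ and $\beta+\gamma$ be roots. Let $D$ be the set of roots $\delta$ such that neither $\delta+\beta$ nor $\delta+\gamma$ is a root or zero. If $\beta+\gamma\in D$, then no positive integer multiple of $\beta$ lies in $\mathbb ZD$.*

*Proof.* Choose root vectors $x\in\mathfrak g_\beta$ and $y\in\mathfrak g_\gamma$. Then $z=[x,y]$ is a root vector for $\beta+\gamma$, and it commutes with $x$ and $y$. By Lemma 1 we can form the operator
$$
N=xyz^{-1}
$$
on $V$. The shifts cancel, so $N$ is $K$-linear. Let $s=\operatorname{tr}N\in K$.

Let $X\in\mathfrak g_\alpha$ be a root vector and $(w_k)$ a basis of $V$. The matrix of $XNX^{-1}$ in the basis $(Xw_k)$ is obtained by applying $\sigma_\alpha$ to the matrix of $N$ in the basis $(w_k)$. Hence
$$
\operatorname{tr}(XNX^{-1})=\sigma_\alpha(s).
$$
A root vector for $\delta\in D$ commutes with $x$ and $y$, and therefore with $N$. So $\sigma_\delta(s)=s$. On the other hand,
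$$
xN=x(yx+z)z^{-1}=(N+1)x,
$$
so $\sigma_\beta(s)=s+d$. If $k\beta\in\mathbb ZD$ for an integer $k$, then $s=\sigma_{k\beta}(s)=s+kd$, and so $k=0$. ∎

Now suppose that $\mathfrak g$ is not of type $A$ or $C$. Its Dynkin diagram then has a subdiagram of one of the following types:

- $B_3$, if $\mathfrak g$ is of type $B_n$ with $n\ge3$, or $F_4$;
- $D_4$, if $\mathfrak g$ is of type $D_n$ with $n\ge4$, $E_6$, $E_7$ or $E_8$;
- $G_2$, if $\mathfrak g$ is of type $G_2$.

The roots of $\mathfrak g$ in the span of this subdiagram form a root system of the same type. For these roots, membership in $D$ can therefore be checked inside that system.

We use the usual coordinates. The roots of $D_4$ are $\pm\epsilon_i\pm\epsilon_j$ with $i\ne j$. Those of $B_3$ are $\pm\epsilon_i\pm\epsilon_j$ with $i\ne j$, and $\pm\epsilon_i$. The positive roots of $G_2$ are $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$, $3\alpha_1+\alpha_2$ and $3\alpha_1+2\alpha_2$.

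| Type | $\beta$ | $\gamma$ | Relation |
|---|---|---|---|
| $B_3$ | $\epsilon_1$ | $\epsilon_2$ | $2\beta=(\epsilon_1+\epsilon_3)+(\epsilon_1-\epsilon_3)$ |
| $D_4$ | $\epsilon_1+\epsilon_3$ | $\epsilon_2-\epsilon_3$ | $\beta=(\epsilon_1+\epsilon_4)+(\epsilon_1-\epsilon_4)-(\epsilon_1-\epsilon_3)$ |
| $G_2$ | $\alpha_1+\alpha_2$ | $2\alpha_1+\alpha_2$ | $3\beta=(\alpha_2)+(3\alpha_1+2\alpha_2)$ |

In each row, $\beta+\gamma$ and the vectors in parentheses are roots. Adding $\beta$ or $\gamma$ to any of them gives neither a root nor zero, so they all lie in $D$. The relation in that row then contradicts Lemma 2. This proves Theorem B. ∎
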